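\documentclass[oneside]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Xnr}{X_{\mathrm{nr}}}
\newcommand{\oo}[1]{{}^{\circ}#1}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}

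\begin{document}

\title{Bernstein center of supercuspidal blocks via a central extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mishra identified the Bernstein center of a tame supercuspidal block with that
of a depth zero block of a twisted Levi subgroup. We show that his theorem
follows from the irreducibility of Yu's representations, applied to a central
extension of the group by a norm one torus. The proof uses no intertwining
calculation and no criterion for two Yu data to be equivalent.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of rational points of a tamely ramified connected
reductive group $\bG$ over a non-archimedean local field $k$. To a datum
$\Sigma$, Yu \cite{Yu01} attaches an irreducible supercuspidal representation
$\pi_\Sigma=\cInd_K^G(\rho\otimes\kappa)$. The datum includes a twisted Levi
subgroup $\bG^0$ and a depth zero supercuspidal representation
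$\pi_0=\cInd_{K^0}^{G^0}\rho$, and the factor $\kappa$ does not depend on
$\rho$. Write $\fs$ and $\fs_0$ for the inertial classes of $\pi_\Sigma$ and
$\pi_0$. We give a new proof of the following result of Mishra
\cite[Theorem 6.1]{Mis19}.

\begin{thm*}
The rule $\pi_\Sigma\otimes\nu\mapsto\pi_0\otimes(\nu|G^0)$, for $\nu$ an
unramified character of $G$, is a well defined bijection
$\Irr^{\fs}(G)\to\Irr^{\fs_0}(G^0)$. It induces an isomorphism of Bernstein
centers $\fZ(G)^{\fs}\cong\fZ(G^0)^{\fs_0}$.
\end{thm*}

The difficulty is to show that an unramified character $\chi$ which fixes
$\pi_\Sigma$ also fixes $\rho$. Mishra obtains this from the Hakim--Murnaghan
classification of equivalences among Yu's representations
\cite[Theorems 6.6, 6.7]{HM08}, and so assumes their hypothesis
$C(\vec{\bG})$. Kaletha \cite[Cor.~3.5.5]{Kal19} later removed that hypothesis
from the classification. The theorem can also be deduced from Ohara's proof
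\cite{Oha24} of Yu's conjecture on Hecke algebras, a result extended to
non-supercuspidal types in \cite{AFMO24}. Ohara determines the intertwining of
the type by adapting Fintzen's argument \cite{Fin21}. This uses the intertwining
of generic characters and the restriction of Weil representations to parabolic
subgroups.

Our proof replaces these arguments by one observation. The subgroup
$N=\ker\chi$ is the image of the rational points of a reductive group which
becomes $\bG\times\Gm^{n-1}$ over an unramified extension. Yu's irreducibility
theorem therefore holds for $N$. By Schur's lemma, an isomorphism
$\pi_\Sigma\to\pi_\Sigma\otimes\chi$ is then a scalar on each of the resulting
irreducible pieces of $\pi_\Sigma|N$, and these scalars define an isomorphism
$\rho\to\rho\otimes\chi$.

Thus, besides the standard descriptions of depth zero supercuspidals and of the
Bernstein center, we use only the irreducibility theorem, which is needed to
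formulate the result in the first place. We use its statement and nothing from
its proof. The hypothesis $C(\vec{\bG})$ plays no role. At the end we recover
Ohara's isomorphism as a consequence; it contains the results of \cite{Mis19} on
Hecke algebras.

The two ingredients have precedents. Lemma \ref{lem:clifford} is standard
Clifford theory. The behavior of Yu's construction under homomorphisms with
central kernel and abelian cokernel is studied by Bourgeois \cite{Bou21} and
Bourgeois--Mezo \cite{BM21} when $p$ does not divide the order of the Weyl
group, and $z$-extensions are used in \cite{Kal19}. We check the easy case that
we need directly. To our knowledge, the use of such an extension to read off the
self-twists of $\pi_\Sigma$ from irreducibility is new.

\section{Notations}

The residue characteristic $p$ of $k$ is odd, as Yu's construction requires.
Algebraic groups are set in boldface and their groups of $k$-points in italics.
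We write $\bZ_{\bG}$ for the center of $\bG$ and $X_k(\bG)$ for its lattice of
$k$-rational characters. The valuation $\val$ satisfies
$\val(k^\times)=\mathbb{Z}$. For a finite extension $L/k$ and $a>0$, put
$L^\times_a=\{t\in L:\val(t-1)\geq a\}$. An index $a+$ stands for
$a+\varepsilon$ with $\varepsilon>0$ small. Representations are smooth and
complex. In a twist $\sigma\otimes\chi$, the character $\chi$ is restricted to
the group on which $\sigma$ is defined. We fix an identification of
$\mathbb{F}_p$ with the $p$-th roots of unity in $\mathbb{C}$.

\section{Yu's construction}\label{sec:Yu}

Everything in this section is recalled from \cite[Sec.~3, 4, 8--11]{Yu01}; see
also \cite[Sec.~2]{Fin21}. A \emph{generic $\bG$-datum}
$\Sigma=(\vec{\bG},y,\vec r,\vec\phi,\rho)$ has the following entries.
\begin{enumerate}
\item A tame twisted Levi sequence
$\bG^0\subsetneq\dots\subsetneq\bG^d=\bG$ with $\bZ_{\bG^0}/\bZ_{\bG}$
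anisotropic.
\item A point $y$ of the building of $G^0$ whose image $[y]$ in the reduced
building is a vertex. Its stabilizer $G^0_{[y]}$ is denoted by $K^0$.
\item Real numbers $0<r_0<\dots<r_{d-1}$.
\item Characters $\phi_i$ of $G^i$ for $0\le i\le d$, with $\phi_i$ being
$G^{i+1}$-generic of depth $r_i$ for $i<d$.
\item An irreducible representation $\rho$ of $K^0$, trivial on $G^0_{y,0+}$,
whose restriction to $G^0_{y,0}$ is cuspidal. That is, no non-zero vector is
fixed by the unipotent radical of a proper parabolic subgroup of
$G^0_{y,0}/G^0_{y,0+}$.
\end{enumerate}
The vertex and cuspidality conditions together are equivalent to
$\pi_0:=\cInd_{K^0}^{G^0}\rho$ being irreducible and supercuspidal
(\cite[Prop.~6.6, 6.8]{MP96}; see \cite[Remark 2.3]{Fin21}). The character
$\phi_d$ only twists the final representation, so we drop the usual
normalization of it and of its depth $r_d$.

Choose a maximal torus $\bT$ of $\bG^0$, split by a tame Galois extension $L/k$,
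whose apartment over $L$ contains $y$. Genericity in (4) says that $\phi_i$ is
represented on $G^i_{y,r_i}/G^i_{y,r_i+}$ by a $\bG^i$-invariant linear form
$X_i$ of depth $-r_i$ on $\Lie\bG^i$ with two properties:
\begin{itemize}
\item[(GE1)] $\val X_i(d\beta^\vee(1))=-r_i$ for each root $\beta$ of
$\bG^{i+1}$ which is not a root of $\bG^i$;
\item[(GE2)] the reduction of $X_i|\Lie\bT$, rescaled to depth zero, has the
Weyl group of $\bG^i$ as its stabilizer in the Weyl group of $\bG^{i+1}$.
\end{itemize}

Let $1\le i\le d$. Consider the subgroup of $\bG(L)$ generated by $\bT(L)_a$,
the groups $\mathbf{U}_\beta(L)_{y,a}$ for the roots $\beta$ of $\bG^{i-1}$, and
the groups $\mathbf{U}_\beta(L)_{y,b}$ for the other roots of $\bG^i$. Its
intersection with $G$ is denoted by $G^i_{y,a,b}$. The Moy--Prasad groups
$G^i_{y,a}$, for $a>0$ and $0\le i\le d$, are obtained in the same way by using
$a$ for all roots. With $r=r_{i-1}$ and $s=r/2$, put
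\[
J^i=G^i_{y,r,s},\qquad J^i_+=G^i_{y,r,s+},\qquad K^i=K^0J^1\cdots J^i .
\]
The group $J=J^1\cdots J^d$ is compact and normal in $K=K^d$, and
$K^0\cap J\subset G^0_{y,0+}$. So $\rho$ may be viewed as a representation of
$K$ trivial on $J$.

Let $\psi_i$ be the character of $J^i_+=G^{i-1}_{y,r}\,G^i_{y,r+,s+}$ which is
$\phi_{i-1}$ on the first factor and trivial on the second. The pairing
$\psi_i([\cdot,\cdot])$ makes $V_i=J^i/J^i_+$ a symplectic
$\mathbb{F}_p$-space, and conjugation gives a map $K^{i-1}\to\Sp(V_i)$. Let
$V_i^\sharp=V_i\times\mathbb{F}_p$ be the Heisenberg group of $V_i$, and let
$\omega_i$ be the Heisenberg--Weil representation of
$\Sp(V_i)\ltimes V_i^\sharp$ with the tautological central character. By
\cite[Prop.~11.4]{Yu01} there is a $K^{i-1}$-equivariant isomorphism
\[
j_i:J^i/\ker\psi_i\longrightarrow V_i^\sharp
\]
which induces the identity on $V_i$ and $\psi_i$ on the center. Define a
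representation $\kappa_i$ of $K$ by letting $K^{i-1}$ act through
$\phi_{i-1}\otimes\omega_i$, letting $J^i$ act through $\omega_i\circ j_i$, and
letting $J^{i+1},\dots,J^d$ act trivially.

Any $j_i$ with the stated properties gives the same $\kappa_i$ up to isomorphism
(compare \cite{HM08}). Indeed, two of them differ by conjugation by some
$(w,0)\in V_i^\sharp$. Equivariance forces $K^{i-1}$ to fix $w$, and then
$\omega_i(w,0)$ intertwines the two representations.

Put $\kappa=\kappa_1\otimes\dots\otimes\kappa_d\otimes\phi_d$ and
$\rho_\Sigma=\rho\otimes\kappa$.

\begin{thm}[{Yu \cite[Theorem 15.1]{Yu01}, Fintzen \cite[Theorem 3.1]{Fin21}}]
\label{thm:Yu}
For every tamely ramified connected reductive $k$-group $\bG$ and every generic
$\bG$-datum $\Sigma$, the representation $\pi_\Sigma:=\cInd_K^G\rho_\Sigma$ is
irreducible and supercuspidal.
\end{thm}

The representation $\pi_0$ is itself of this form, for the group $\bG^0$ and the
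datum with $d=0$ and trivial character.

\section{Bernstein center}\label{sec:Bernstein}

Let $\oo{G}$ be the common kernel of the maps $\val\circ\alpha$ on $G$, for
$\alpha\in X_k(\bG)$. Then $G/\oo{G}$ is a sublattice of
$\Hom(X_k(\bG),\mathbb{Z})$, and its characters form the complex torus $\Xnr(G)$
of \emph{unramified characters}. They are trivial on compact subgroups.

Let $\pi$ be an irreducible supercuspidal representation of $G$ with inertial
class $\fs$. Its stabilizer
\[
X(\pi)=\{\chi\in\Xnr(G):\pi\otimes\chi\cong\pi\}
\]
is finite, because its elements are trivial on the finite index subgroup
$Z_G\,\oo{G}$. The set $\Irr^{\fs}(G)$ of irreducible objects in the block of
$\pi$ consists of the unramified twists of $\pi$. We give it the structure of a
variety by identifying it with the torus $\Xnr(G)/X(\pi)$. An element $z$ of the
center $\fZ(G)^{\fs}$ of the block acts on each $\tau\in\Irr^{\fs}(G)$ by a
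scalar $z(\tau)$.

\begin{thm}[{Bernstein \cite{Ber84}; see \cite[Prop.~1.6.4.1]{Roc09}}]
\label{thm:Ber}
The map $z\mapsto(\tau\mapsto z(\tau))$ is an isomorphism from $\fZ(G)^{\fs}$
onto the ring of regular functions on $\Irr^{\fs}(G)$.
\end{thm}

\begin{lem}\label{lem:res}
For $\bG^0$ as in Section \ref{sec:Yu}, we have $\oo{G^0}=G^0\cap\oo{G}$, and
restriction $\Xnr(G)\to\Xnr(G^0)$ is surjective.
\end{lem}

\begin{proof}
Since $\bZ_{\bG^0}/\bZ_{\bG}$ is anisotropic, $\bG$ and $\bG^0$ have the same
maximal split central torus. Both $X_k(\bG)$ and $X_k(\bG^0)$ embed with finite
index in its character lattice, which gives the first assertion. Hence
$G^0/\oo{G^0}$ is a subgroup of the abelian group $G/\oo{G}$, and its characters
extend.
\end{proof}

\section{Restriction to the kernel of an unramified character}\label{sec:N}

Fix $\chi\in\Xnr(G)$ of finite order and put $N=\ker\chi$.

\begin{lem}\label{lem:clifford}
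Let $\pi$ be an irreducible representation of $G$, and let $A$ be an invertible
operator with $A\pi(g)=\chi(g)\pi(g)A$ for all $g\in G$. Then $A$ preserves each
irreducible direct summand of $\pi|N$ and acts on it by a scalar.
\end{lem}

\begin{proof}
The finite cyclic group $G/N$ acts on $\End_N(\pi)$ by conjugation, and its
characters are the powers of $\chi$. So $\End_N(\pi)$ is spanned by operators
$B$ satisfying $B\pi(g)=\chi(g)^m\pi(g)B$ for some $m\ge0$. For such $B$, the
operator $A^{-m}B$ commutes with $G$ and is a scalar. Thus
$\End_N(\pi)=\mathbb{C}[A]$. In particular $A$ commutes with a projection onto
the given summand, and Schur's lemma applies.
\end{proof}

Now let $\Sigma$ be a generic $\bG$-datum. Since $J$ is compact, it lies in $N$,
and $K\cap N=(K^0\cap N)J$.

\begin{prop}\label{prop:N}
If $\rho'$ is an irreducible subrepresentation of $\rho|K^0\cap N$, then
$\cInd_{K\cap N}^N(\rho'\otimes\kappa)$ is irreducible.
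\end{prop}

\begin{proof}
We construct a reductive group $\wt{\bG}$ with a surjection $\wt G\to N$, and
show that the representation pulls back to one of Yu's representations of
$\wt G$. A tilde marks the objects of Section \ref{sec:Yu} formed for
$\wt{\bG}$.

\emph{The group.} View $\chi$ as a homomorphism
$G/\oo{G}\to\mathbb{Q}/\mathbb{Z}$ and extend it to
$\Hom(X_k(\bG),\mathbb{Z})$. The extension has the form
$\lambda\mapsto\lambda(\alpha)/n$ for some $\alpha\in X_k(\bG)$ and $n\ge1$.
Hence $N=\{g\in G: n\mid\val\alpha(g)\}$. Let $E/k$ be the unramified extension
of degree $n$, and define
\[
\wt{\bG}=\{(g,t)\in\bG\times\Res_{E/k}\Gm:\ \alpha(g)=\Nm_{E/k}(t)\},
\qquad \pr(g,t)=g .
\]
We have $\Nm(E^\times)=\{x\in k^\times:n\mid\val x\}$ and
$\Nm(E^\times_a)=k^\times_a$ for $a>0$ \cite[Ch.~V, \S2]{Ser79}. The first
equality gives $\pr(\wt G)=N$. Over $E$, the defining equation reads
$\alpha(g)=t_1\cdots t_n$, and eliminating $t_1$ gives
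\begin{equation}\label{eq:product}
\wt{\bG}_E\cong\bG_E\times\Gm^{n-1}.
\end{equation}
So $\wt{\bG}$ is connected, reductive and tamely ramified. The groups
$\wt{\bG}^i=\pr^{-1}(\bG^i)$ form a tame twisted Levi sequence with
$\bZ_{\wt{\bG}^0}/\bZ_{\wt{\bG}}=\bZ_{\bG^0}/\bZ_{\bG}$. The kernel of $\pr$ is
an anisotropic central torus, so $\pr$ identifies the buildings of $\wt G^0$ and
$G^0$. We keep the point $y$; then $\wt K^0=\pr^{-1}(K^0)$. We use the torus
$\pr^{-1}(\bT)$, and enlarge $L$ so that it contains $E$.

\emph{The subgroups.} Let $P$ be one of the groups $G^i_{y,a}$ or $G^i_{y,a,b}$,
with $a>0$. By \eqref{eq:product}, the group over $L$ which defines $\wt P$ is
the product of the one which defines $P$ with $(L_a^\times)^{n-1}$. The
character $\alpha$ is trivial on root groups and maps $\bT(L)_a$ into
$L^\times_a$. Taking $k$-points, we get $\alpha(P)\subset k_a^\times$ and
\[
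\wt P=\{(g,t)\in P\times E_a^\times:\ \alpha(g)=\Nm(t)\}.
\]
Since $\Nm(E^\times_a)=k^\times_a$, it follows that
\begin{equation}\label{eq:onto}
\pr:\wt P\to P\ \text{ is surjective, with kernel depending only on }a .
\end{equation}
In particular $\pr(\wt J^i)=J^i$, and therefore $\wt K=\pr^{-1}(K)$.

\emph{The datum.} Put $\wt\phi_i=\phi_i\circ\pr$. For $i<d$ this character has
depth $r_i$ by \eqref{eq:onto}. It is represented by $X_i\circ d\pr$, which is
$(X_i,0)$ in the decomposition \eqref{eq:product}. The factor $\Gm^{n-1}$
contributes nothing to the coroots or the Weyl groups, so (GE1) and (GE2) still
hold.

The representation $\rho'\circ\pr$ of $\wt K^0$ is irreducible, as
$\pr(\wt K^0)=K^0\cap N$, and it is trivial on $\wt G^0_{y,0+}$. Since $E/k$ is
unramified, \eqref{eq:product} shows that the reductive quotient of $\wt{\bG}^0$
at $y$ is a central extension of that of $\bG^0$ by a torus. Unipotent radicals
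of proper parabolic subgroups thus map isomorphically onto such radicals, and
$\rho'\circ\pr$ is cuspidal. Hence
$\wt\Sigma=((\wt{\bG}^i),y,\vec r,(\wt\phi_i),\rho'\circ\pr)$ is a generic
$\wt{\bG}$-datum.

\emph{The representation.} The definition of $\psi_i$ gives
$\wt\psi_i=\psi_i\circ\pr$. By \eqref{eq:onto}, the maps $\wt J^i\to J^i$ and
$\wt J^i_+\to J^i_+$ are surjective and have the same kernel. So $\pr$ induces
isomorphisms $\wt V_i\cong V_i$ and
$\wt J^i/\ker\wt\psi_i\cong J^i/\ker\psi_i$, compatible with the pairings and
with conjugation. We may therefore take $\wt{\jmath}_i=j_i\circ\pr$, which gives
$\wt\kappa\cong\kappa\circ\pr$. Consequently
\[
\pi_{\wt\Sigma}
\cong\cInd_{\pr^{-1}(K)}^{\wt G}\big((\rho'\otimes\kappa)\circ\pr\big)
\cong\big(\cInd_{K\cap N}^N(\rho'\otimes\kappa)\big)\circ\pr .
\]
The left side is irreducible by Theorem \ref{thm:Yu}.
\end{proof}

\section{Main result}

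Let $\Sigma$ be a generic $\bG$-datum, and let $\fs$ and $\fs_0$ be the inertial
classes of $\pi_\Sigma$ and $\pi_0$.

\begin{thm}\label{thm:main}
For $\chi\in\Xnr(G)$,
\begin{equation}\label{eq:stab}
\pi_\Sigma\otimes\chi\cong\pi_\Sigma
\iff\rho\otimes\chi\cong\rho
\iff\pi_0\otimes\chi\cong\pi_0 .
\end{equation}
The map
\[
\mathfrak{f}_\Sigma:\Irr^{\fs}(G)\to\Irr^{\fs_0}(G^0),\qquad
\pi_\Sigma\otimes\nu\mapsto\pi_0\otimes(\nu|G^0)\quad(\nu\in\Xnr(G)),
\]
is well defined and is an isomorphism of varieties. It induces an isomorphism
$f_\Sigma:\fZ(G)^{\fs}\to\fZ(G^0)^{\fs_0}$ satisfying
$f_\Sigma(z)(\mathfrak{f}_\Sigma(\tau))=z(\tau)$ for all $z\in\fZ(G)^{\fs}$ and
$\tau\in\Irr^{\fs}(G)$.
\end{thm}

\begin{proof}
Suppose $\rho\otimes\chi\cong\rho$ on $K^0$. As $\chi$ is trivial on $J$, the
same holds on $K$. Tensoring with $\kappa$ and inducing gives
$\pi_\Sigma\otimes\chi\cong\pi_\Sigma$.

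Conversely, let $A$ be an invertible operator with
$A\pi_\Sigma(g)=\chi(g)\pi_\Sigma(g)A$ for all $g\in G$. Then $\chi$ has finite
order. Put $N=\ker\chi$, and decompose $\rho|K^0\cap N$ into irreducible
representations $\rho_1\oplus\dots\oplus\rho_m$. The functions in $\pi_\Sigma$
supported on $KN$ form a direct summand of $\pi_\Sigma|N$, namely
\[
\bigoplus_{l=1}^m\cInd_{K\cap N}^N(\rho_l\otimes\kappa).
\]
Each term is irreducible by Proposition \ref{prop:N}. By Lemma
\ref{lem:clifford}, $A$ acts on the $l$-th term by a scalar $c_l\neq0$. The
functions supported on $K$ form a copy of $\rho\otimes\kappa$, in which
$\rho_l\otimes\kappa$ lies in the $l$-th term. So $A$ acts on this copy as
$B\otimes1$, where $B$ is multiplication by $c_l$ on $\rho_l$. The relation
satisfied by $A$ now reads $B\rho(x)=\chi(x)\rho(x)B$ for $x\in K^0$. Thus
$\rho\otimes\chi\cong\rho$.

This proves the first equivalence in \eqref{eq:stab}. The second is the first
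one for $\bG^0$ and the datum with $d=0$ which defines $\pi_0$.

By Lemma \ref{lem:res}, the homomorphism $\Xnr(G)\to\Xnr(G^0)/X(\pi_0)$ is
surjective, and by \eqref{eq:stab} its kernel is $X(\pi_\Sigma)$. It therefore
induces an isomorphism of complex tori
\[
\Xnr(G)/X(\pi_\Sigma)\cong\Xnr(G^0)/X(\pi_0),
\]
and this is $\mathfrak{f}_\Sigma$. The last assertion follows from Theorem
\ref{thm:Ber}.
\end{proof}

\begin{rem*}
The first equivalence is not a general property of irreducible induced
representations. Let $q$ be odd and let $\epsilon$ be the quadratic character of
$\mathbb{F}_q^\times$. The representation of $\mathrm{GL}_2(\mathbb{F}_q)$
induced from the character $1\otimes\epsilon$ of a Borel subgroup is irreducible
and fixed by $\epsilon\circ\det$, although $1\otimes\epsilon$ is not fixed. What
we exploit is that Theorem \ref{thm:Yu} holds for all tame groups at once.
\end{rem*}

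We close with the consequence for Hecke algebras. Put
$\oo{K^0}=K^0\cap\oo{G^0}$ and $\oo{K}=K\cap\oo{G}=\oo{K^0}J$. Let $\oo{\rho}$
be an irreducible component of $\rho|\oo{K^0}$. The representation $\kappa|J$ is
irreducible \cite[proof of Lemma 3.3]{Fin21}, and hence so is the representation
$\oo{\rho_\Sigma}=\oo{\rho}\otimes\kappa$ of $\oo{K}$. The algebra
$\cH(G,\oo{\rho_\Sigma})$ consists of the compactly supported functions
$F:G\to\End_{\mathbb{C}}(\oo{\rho_\Sigma})$ with
\[
F(ugu')=\oo{\rho_\Sigma}(u)\,F(g)\,\oo{\rho_\Sigma}(u')\qquad(u,u'\in\oo{K}),
\]
under convolution, with $\oo{K}$ of volume one. The algebra $\cH(G^0,\oo{\rho})$
is defined likewise.

\begin{cor}[{Ohara \cite{Oha24}; conjectured in \cite[Conj.~0.2]{Yu01}}]
The algebras $\cH(G,\oo{\rho_\Sigma})$ and $\cH(G^0,\oo{\rho})$ are isomorphic.
In particular, so are their centers.
\end{cor}

\begin{proof}
Let $W\subset\pi_\Sigma$ be the sum of all $\oo{K}$-subrepresentations
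isomorphic to a component of $\rho_\Sigma|\oo{K}$. It is stable under $K$, and
it is semisimple because $K$ is compact modulo the center of $G$. Let $\tau$ be
an irreducible $K$-subrepresentation of $W$. The abelian group $K/\oo{K}$ has an
eigenvector in the non-zero finite dimensional space
$\Hom_{\oo{K}}(\rho_\Sigma,\tau)$. Hence $\tau\cong\rho_\Sigma\otimes\chi$ for a
character $\chi$ of $K/\oo{K}$, which we extend to an element of $\Xnr(G)$.
Frobenius reciprocity gives $\pi_\Sigma\otimes\chi\cong\pi_\Sigma$, so
$\tau\cong\rho_\Sigma$ by \eqref{eq:stab}. Since
$\Hom_K(\rho_\Sigma,\pi_\Sigma)=\End_G(\pi_\Sigma)$ is one dimensional, $W$ is
exactly the space of functions supported on $K$.

Suppose $F\in\cH(G,\oo{\rho_\Sigma})$ and $F(g)\ne0$. The operator $F(g)$
intertwines $\oo{\rho_\Sigma}$ with its conjugate on
$\oo{K}\cap g^{-1}\,\oo{K}g=\oo{K}\cap g^{-1}Kg$. By Mackey's formula,
$\oo{\rho_\Sigma}$ then occurs among the functions in $\pi_\Sigma$ supported on
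$Kg\,\oo{K}$. So $g\in K$. In the same way, the elements of
$\cH(G^0,\oo{\rho})$ are supported on $K^0$.

The isomorphism is now the one used by Ohara. View $h\in\cH(G^0,\oo{\rho})$ as a
function on $K/J=K^0/(K^0\cap J)$, and send it to the function
$x\mapsto h(x)\otimes\kappa(x)$ on $K$. This map is injective, and it respects
convolution because $K/\oo{K}=K^0/\oo{K^0}$. For
$F\in\cH(G,\oo{\rho_\Sigma})$ and $x\in K$, the operator
$F(x)(1\otimes\kappa(x))^{-1}$ commutes with $1\otimes\kappa(J)$. It therefore
has the form $h(x)\otimes1$, which proves surjectivity.
\end{proof}

\end{document}
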